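\documentclass[prl,twocolumn,amsmath]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{How well can a local deep belief network satisfy Kadanoff's trace condition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a reply to Lin and Tegmark, Schwab and Mehta explain that the mapping between deep belief networks and the variational renormalization group preserves the microscopic distribution whenever Kadanoff's trace condition holds. Their argument leaves open whether a network that really coarse-grains can meet this condition. In this note, we answer the question for the two-dimensional Ising model on $N$ sites. At and above the critical temperature, a local network of depth $O(\log N)$, with $O(\log(N/\epsilon))$ bits per block spin at every scale, satisfies the trace condition to within $\epsilon$ for every spin configuration. We also show that some block spins must carry order $\sqrt{\log(N/\epsilon)}$ bits, and that meeting the condition exactly takes a number of bits proportional to the side of the block.
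\end{abstract}
\maketitle

In this note, we ask when the hypothesis behind the mapping of \cite{mehta2014} between deep belief networks and the variational renormalization group (RG) can be met. Our results concern what these networks can represent. We do not address training.

The objection raised in \cite{lin2016} was that a transformation can keep the free energy and still distort the distribution $p({\bf v})=e^{-H({\bf v})}/Z$ of the visible spins. The answer given in \cite{schwab2016} is that variational RG asks for more. The operator $T$ coupling ${\bf v}$ to the hidden variables ${\bf h}$ must obey
\begin{equation}
\Tr_{\bf h}e^{T({\bf v},{\bf h})}=1\quad\text{for all }{\bf v},
\label{trace}
\end{equation}
and the example of \cite{lin2016} does not. This statement is conditional. Equation~(\ref{trace}) is easily met by copying ${\bf v}$ into ${\bf h}$. What matters for RG is whether it can be met by a network whose connections are local and whose layers shrink, above all at a critical point.

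For a network with joint distribution $q({\bf v},{\bf h})=e^{-E({\bf v},{\bf h})}/Z$, the mapping sets $T=H-E$. Hence $\Tr_{\bf h}e^T=q({\bf v})/p({\bf v})$. We measure the violation of Eq.~(\ref{trace}) by
\begin{equation}
\Delta=\max_{\bf v}\left|\ln\Tr_{\bf h}e^{T({\bf v},{\bf h})}\right|.
\end{equation}
This quantity addresses the concern of \cite{kadanoff1976} that an accurate free energy need not have accurate derivatives. For any perturbation $V({\bf v})$, the ratio of $\Tr_{{\bf v},{\bf h}}e^{T-H-V}$ to $\Tr_{\bf v}e^{-H-V}$ is the average of $q/p$ in the ensemble $H+V$. Thus $\Delta$ is the worst free energy error over \emph{all} perturbations. In each perturbed ensemble, every probability is also correct to within a factor $e^{2\Delta}$.

We work on the $L\times L$ torus, with $L=2^n\ge4$, $N=L^2$ and
\begin{equation}
H({\bf v})=-\sum_{\langle xy\rangle}J_{xy}v_xv_y-\sum_xg_xv_x .
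\end{equation}
The critical coupling is $J_c=\frac12\ln(1+\sqrt2)$. Distances are taken in the maximum norm. A $k$-\emph{tile} is a square of the standard partition of the torus into squares of side $2^k$.

A \emph{network of range} $R$, for a positive integer $R$, is a stack of layers with the following properties.
\begin{enumerate}
\item Each layer has a scale $k$ and one unit for every $k$-tile. The top layer has scale $n$. The bottom layer has scale $0$ and is ${\bf v}$.
\item From one layer down to the next, the scale stays the same or drops by one. At most $R$ layers share a scale.
\item Given the layers above it, the units of a layer are independent. The law of a unit of scale $k$ depends only on those units of the preceding layer whose tiles are within distance $R2^k$ of its own.
\end{enumerate}
The hidden units are the block spins. A unit with at most $2^m$ states is said to have $m$ bits.

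Such a network has depth $O(\log N)$, and its number of units falls by a factor of four at each scale. A step up from scale $j$ widens the ancestry of a spin by at most $(R+2)2^j$. The ancestors of a spin in layers of scale at most $k$ therefore lie within distance $\kappa2^k$ of it, where $\kappa=2R(R+2)$. In particular, two sets of spins more than $2\kappa2^k$ apart are independent given a layer of scale $k$. That layer carries all of their correlation, as an RG step should.

Our first result is that this architecture suffices. We use the convention $\ln(N/0)=\infty$.

\medskip
\noindent{\bf Theorem 1.} \emph{There are absolute constants $R$ and $C$ with the following property. For every $L$, all couplings $0\le J_{xy}\le J_c$, all real fields $g_x$ and every $0\le\epsilon\le1$, there is a network of range $R$ with $\Delta\le\epsilon$ whose units of scale $k$ have at most}
\begin{equation}
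C\min\{2^k,\ \ln(N/\epsilon)\}
\label{upper}
\end{equation}
\emph{bits.}
\medskip

The theorem includes the critical point. There the $O(1)$ block spins of a macroscopic region describe its long-distance correlations with only $O(\ln(N/\epsilon))$ bits, while keeping the boundary spins of the region would take order $L$ bits.

For $\epsilon>0$ the network can also be built from binary logistic units, as in \cite{hinton2006}. It then has local connections, depth $O(\log N)$ and size polynomial in $N/\epsilon$, and every third layer is the binary encoding of a layer from Theorem 1.

The second result shows that the block spins cannot be much smaller.

\medskip
\noindent{\bf Theorem 2.} \emph{Let $J_{xy}=J>0$ and $g_x=0$. For every $R$ there is $c=c(J,R)>0$ with the following property. If a network of range $R$ has $\Delta\le\epsilon\le1$, then each layer whose scale $k$ satisfies}
\begin{equation}
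2\le2^k\le c\min\{L,\ \sqrt{\ln(N/\epsilon)}\}
\label{lower}
\end{equation}
\emph{contains a unit that needs at least $c2^k$ bits.}
\medskip

For $0<J\le J_c$, the two theorems agree up to constants throughout the range (\ref{lower}). Taking $\epsilon=0$, the exact trace condition costs $\Theta(2^k)$ bits at every scale with $2\le 2^k\le cL$. For fixed $\epsilon>0$ and large $N$, the optimal size of the largest unit lies between constant multiples of $\sqrt{\ln N}$ and $\ln N$. Block spins with a bounded number of states therefore cannot keep $\Delta\le1$ as $N$ grows, at any finite temperature.

The reason for Theorem 1 is simple. Start from a sample of $p$ and resample it block by block, passing from large blocks to small ones. This preserves $p$ exactly. Even at criticality, a sweep at one scale changes its output probabilities by only a bounded factor when the contents of a block are altered. Each preceding update can therefore choose from a short fixed list of configurations, and its position in the list serves as the block spin. No renormalized Hamiltonian has to be controlled.

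The architecture is not new. B\'eny \cite{beny2013} proposed it as a classical version of the multiscale entanglement renormalization ansatz \cite{vidal2008}, without an approximation theorem. Swingle, McGreevy and Xu \cite{swingle2016} obtained related circuits for the square root of the Ising weight from a truncated tensor RG. Chung and Kao \cite{chung2021} remarked that a restricted Boltzmann machine cannot in general be tuned to obey the trace condition. Scale-by-scale generation is also the basis of \cite{marchand2022}.

The closest guarantee we know is due to Masuki and Ashida \cite{masuki2026}. For continuous fields, they bound the Wasserstein error of an RG flow with receptive fields of logarithmic width, under assumptions that include quasi-locality of the renormalized interactions. Theorem 1 needs no such assumption, has bounded range and finite block spins, and controls the relative error of every configuration.

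Our proof borrows multilevel heat-bath updates \cite{schmidt1983}, the filling of a lattice by overlapping patches \cite{brandao2019}, and random lists with likelihood weights \cite{wyner1975,cuff2013}. Crossing estimates were used to control boundary effects in the critical Ising model in \cite{lubetzky2012}. A pointwise comparison with pinned spins, of the kind given in Lemma 1 below, appears in \cite{openai2026}. The causal cone used for Theorem 2 is that of \cite{vidal2008,beny2013}.

We have not closed the gap between $\sqrt{\ln N}$ and $\ln N$, and Theorem 1 does not cover $J>J_c$ or higher dimensions. The constants are large, and the lists are only shown to exist. Within these limits, the trace condition invoked in \cite{schwab2016} can be met to any accuracy by a deep network that coarse-grains a critical system.

\appendix

\section{Appendix A: The boundary of a block has a bounded effect on its center}

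Fix $1\le k\le n-3$. For a $k$-tile $Q$, let $B$ be the $3\times3$ array of tiles centered on $Q$. Let $\partial B$ be the set of sites outside $B$ that have a neighbor in $B$. Given $Q\subset U\subset B$, write $\pi(u|a,b)$ for the probability under $p$ that the spins on $Q$ equal $u$, given spins $a$ on $B\setminus U$ and $b$ on $\partial B$.

\medskip
\noindent{\bf Lemma 1.} \emph{There is an absolute constant $C_0>1$ such that, for $0\le J_{xy}\le J_c$ and any fields,}
\begin{equation}
\pi(u|a,b)\le C_0\,\pi(u|a,b')\quad\text{for all }u,a,b,b'.
\label{ratio}
\end{equation}

Besides the FKG and Griffiths inequalities and the Fortuin--Kasteleyn (FK) representation, we use two published results.

(i) Ding, Song and Sun \cite[Theorem 1.1]{ding2023}. For an Ising ferromagnet on a finite graph, real fields $g$, fields $\eta$ with values in $[0,\infty]$, and any spin $s$,
\begin{equation}
\langle s\rangle_{g+\eta}-\langle s\rangle_{g-\eta}\le\langle s\rangle_{\eta}-\langle s\rangle_{-\eta}.
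\label{dss}
\end{equation}

(ii) Duminil-Copin, Hongler and Nolin \cite[Theorem 1]{duminil2011}. In the critical FK Ising model, the probability of an open crossing of a rectangle of bounded aspect ratio is at most some $c_+<1$, uniformly in the size and the boundary condition.

\medskip
\noindent\emph{Proof.} Fix $a$ and absorb it into the fields. Let $F(u,b)$ be the logarithm of the partition function on $U\setminus Q$ with the spins $u$ and $b$ fixed. Then $\pi(u|a,b)\propto w(u)e^{F(u,b)}$, where $w$ does not depend on $b$.

Let $+$ and $-$ denote the constant configurations, and put $\phi_b(u)=F(u,b)-F(u,-)$. The exponential of $\phi_b(u)$ is the expectation, with boundary values $(u,-)$, of an increasing function of the spins. By FKG, $\phi_b$ increases with $u$. In the same way, $F(+,b)-F(-,b)$ increases with $b$. So the oscillation of $\phi_b$, its maximum minus its minimum, is at most
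\[
4K:=F(+,+)-F(-,+)-F(+,-)+F(-,-).
\]
The oscillation of $F(\cdot,b)-F(\cdot,b')=\phi_b-\phi_{b'}$ is then at most $8K$. This gives Eq.~(\ref{ratio}) with the factor $e^{8K}$.

To bound $K$, merge $Q$ into one spin $s$ and $\partial B$ into one spin $t$. Summing over the other spins gives a weight proportional to $e^{Kst+\alpha s+\alpha't}$. Add a field $-\alpha$ at $s$, and apply Eq.~(\ref{dss}) with $\eta=\infty$ at $t$ and $\eta=0$ elsewhere. The result is $\tanh K\le\langle st\rangle_0$, where the right side is taken in zero field.

By the Griffiths inequality, $\langle st\rangle_0$ only grows if we restore the sites of $B\setminus U$ as free spins and raise all couplings to $J_c$. It is then the critical FK probability of an open path from $Q$ to $\partial B$. Such a path crosses, in the short direction, one of the four rectangles formed by the outer rows and columns of the $3\times3$ array. By (ii) and FKG, none of the four is crossed with probability at least $(1-c_+)^4$. Hence $\tanh K\le1-(1-c_+)^4$. \hfill$\square$

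\section{Appendix B: Heat-bath sweeps can be run from short lists}

Color the $k$-tiles with 16 colors according to their coordinates modulo 4, and order the colors. For a tile $Q$, let $U$ be its block $B$ with the tiles of earlier colors removed. The \emph{move} at $Q$ resamples the spins on $U$ from $p$, conditioned on all other spins. Its inputs are $a$ and $b$. It draws the spins $u$ on $Q$ from $\pi(\cdot|a,b)$, and then draws the spins $r$ on $U\setminus Q$ given $(u,a,b)$.

The \emph{sweep} $S_k$ performs all these moves, one color at a time. It has three immediate properties.
\begin{itemize}
\item It preserves $p$.
\item Moves of one color neither overlap nor alter each other's inputs.
\item After the move at $Q$, the spins on $Q$ are frozen for the rest of the sweep. The input $a$ consists of frozen spins.
\end{itemize}
We write $S_k(z,y)$ for the probability that configuration $z$ is taken to $y$. It is always positive.

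\medskip
\noindent{\bf Lemma 2.} \emph{There is an absolute constant $C_1$ with the following property. Let $2\le k\le n-3$, and let $\Phi$ consist of the moves of $S_k$ after the move at $Q$, followed by all of $S_{k-1}$. If $z$ and $z'$ agree outside $B$, then}
\[
\Phi(z,y)\le C_1\Phi(z',y)\quad\text{for all }y.
\]
\emph{For $n\ge4$, the same bound holds for $S_{n-3}$ with arbitrary $z,z'$.}
\medskip

\noindent\emph{Proof.} Run two copies from $z$ and $z'$, giving a move the same outcome in both whenever its inputs agree. A move reads within two tiles of its center and writes within one. The region where the copies can differ thus grows by at most three tiles per color. At the end of $S_k$, the two configurations $w,w'$ agree outside a fixed square of a bounded number of tiles.

Now run $S_{k-1}$ from $w$ and $w'$. By the same growth bound, there is a fixed set of at most $M$ moves whose inputs can differ, with $M$ absolute. For each of these moves, toss a coin with probability $1/C_0$ of heads. The first copy evolves independently of the coins. The second copy is driven as follows.

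As long as all coins have shown heads, the frozen spins of the copies agree. At one of the $M$ moves, the two laws of $u$ are then $\pi(\cdot|a,b)$ and $\pi(\cdot|a,b')$. On heads, the second copy takes the same $u$ as the first. On tails, it draws $u$ from the normalized difference
\[
\pi(\cdot|a,b')-C_0^{-1}\pi(\cdot|a,b),
\]
which is nonnegative by Lemma 1. In either case it draws its own $r$. At all other moves it follows the first copy. After the first tails it evolves independently.

Each copy has the correct law. If all coins show heads, every tile is frozen in the same state in both copies, so the outputs agree. Therefore
\[
S_{k-1}(w',y)\ge C_0^{-M}S_{k-1}(w,y).
\]
Averaging over $(w,w')$ proves the first claim. For the second, toss a coin at each of the 64 moves of $S_{n-3}$. \hfill$\square$

\medskip
A \emph{listed move} of length $D$ chooses an index $i\in\{1,\dots,D\}$ with probabilities that depend only on $(a,b)$. It then writes $u_{a,i}$ on $Q$ and $r_{a,b,i}$ on $U\setminus Q$. It is essential that $u_{a,i}$ does not depend on $b$. This is what allows a layer to forget the layers above it.

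\medskip
\noindent{\bf Lemma 3.} \emph{Let $0<\delta\le1$ and $D=\lceil C_2N/\delta^2\rceil$, for a sufficiently large absolute constant $C_2$. Let $G$ be the move at $Q$, and let $\Phi$ be as in Lemma 2. There is a listed move $G'$ of length $D$ such that}
\begin{equation}
e^{-\delta}\le\frac{(G'\Phi)(z,y)}{(G\Phi)(z,y)}\le e^{\delta}\quad\text{for all }z,y.
\label{list}
\end{equation}
\emph{There are also configurations $z_1,\dots,z_D$ such that $D^{-1}\sum_iS_{n-3}(z_i,y)$ is within a factor $e^\delta$ of $p(y)$ for all $y$.}
\medskip

\noindent\emph{Proof.} We choose the lists at random. For each $a$, draw $u_{a,1},\dots,u_{a,D}$ independently from $\pi(\cdot|a,+)$. For each $(a,b,i)$, independently draw $r_{a,b,i}$ from its conditional law given $(u_{a,i},a,b)$. Let $G'$ select $i$ with probability proportional to
\[
Y_i=\frac{\pi(u_{a,i}|a,b)}{\pi(u_{a,i}|a,+)} .
\]

Fix $z$ and $y$, and let $(a,b)$ be the inputs read from $z$. Let $z^{(i)}$ be the result of writing the $i$th entry into $z$, and put
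\[
X_i=Y_i\,\frac{\Phi(z^{(i)},y)}{(G\Phi)(z,y)} .
\]
The ratio in Eq.~(\ref{list}) equals $\sum_iX_i/\sum_iY_i$. The pairs $(X_i,Y_i)$ are independent and identically distributed. Both components have mean one, because $Y_i$ is the importance weight that converts the law of an entry into the law of the true move.

Lemma 1 gives $Y_i\le C_0$. The number $(G\Phi)(z,y)$ is an average of values $\Phi(z',y)$ with $z'=z$ outside $B$, so Lemma 2 gives $X_i\le C_0C_1$. By Hoeffding's inequality, the probability that either sample mean differs from one by more than $\delta/4$ is at most
\[
4\exp\left(-\frac{D\delta^2}{8C_0^2C_1^2}\right).
\]
For large $C_2$ this is less than $4^{-N}$. Some choice of lists thus works for all $4^N$ pairs $(z,y)$. Since $(1+\delta/4)/(1-\delta/4)\le e^\delta$, Eq.~(\ref{list}) follows.

For the last claim, draw the $z_i$ independently from $p$. The variables $S_{n-3}(z_i,y)/p(y)$ have mean one and are at most $C_1$. The same estimate applies. \hfill$\square$

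\section{Appendix C: The listed sweeps form a local network}

We now prove Theorem 1. Put $\lambda=\ln(N/\epsilon)>1$. The \emph{rim} of a tile is the set of its sites that have a neighbor outside it.

\emph{Exact refinement.} Under $p$, the interiors of the $k$-tiles are independent given their rims, and each depends only on its own rim. So, for $1\le k<n$, a layer of scale $k$ can do the following. Each unit reads the rim of its tile from the preceding layer, and draws the rims of its four quarters from the conditional law under $p$. It needs at most $8\cdot2^k$ bits. One such layer per scale, down to $k=1$, determines all the spins, and the visible layer copies them.

If the top unit draws the rims of the four quarters of the torus from $p$, this procedure gives $\Delta=0$. It proves the theorem when $\epsilon=0$. It also does so when $L\le8\lambda$, since then $8\cdot2^k\le64\min\{2^k,\lambda\}$.

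From now on let $L>8\lambda$, and let $k_*$ be the smallest integer with $2^{k_*}\ge\lambda$. Then $1\le k_*\le n-3$ and $2^{k_*}\le2\lambda$.

\emph{Error.} Draw a configuration from $p$ and apply $S_{n-3},S_{n-4},\dots,S_{k_*}$. The result has law $p$. Take $\delta=\epsilon/N$ in Lemma 3, so that $\log_2D=O(\lambda)$.

First replace the initial draw by a uniform choice among $z_1,\dots,z_D$. Then replace each move of each sweep with $k>k_*$ by its listed version, one at a time and in chronological order. At each replacement all later moves are still exact, so they begin with the kernel used in Lemma 3. Composition with nonnegative kernels on either side preserves entrywise ratio bounds. Each replacement therefore changes every output probability by a factor between $e^{-\delta}$ and $e^\delta$. There are at most $1+\sum_{k\ge2}N4^{-k}\le N$ replacements, so the final law is within a factor $e^\epsilon$ of $p$.

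Finally, keep only the rims of the $k_*$-tiles and regenerate the other spins by exact refinement. Taking a marginal and multiplying by the exact conditional law both preserve the bound. Thus $\Delta\le\epsilon$.

\emph{Records.} For a listed move, call the index $i$ its record. The last sweep $S_{k_*}$ is not listed. However, $U$ is a union of tiles, so the law of a move depends only on rim spins outside $U$. In this sweep we follow only the rim spins, and the record of a move is the set of rim values it writes. This takes at most $36\cdot2^{k_*}$ bits.

At the end of a listed sweep, a tile holds $u_{a,i}$, where $a$ is the final content of its neighbors of earlier colors. By induction on the color, the final content of a tile is determined by the records \emph{of that sweep alone} within 15 tiles.

During the next sweep, each color extends the dependence by at most three tiles. At any stage, the current spins on a tile are therefore determined by the records of the previous and current sweeps within a bounded number of tiles. In the last sweep the same holds for the rim spins. For the first sweep, the initial index plays the part of the previous records.

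\emph{Layers.} The top unit draws the initial index, and one layer at each of the scales $n-1$ and $n-2$ copies it. Each sweep $S_k$ becomes 16 layers of scale $k$, one per color. The unit at $Q$ stores the previous sweep's record for the tile containing $Q$. Once its own color has been reached, it stores its own record as well.

In each layer, the units of the current color compute their inputs from boundedly many nearby units in the preceding layer. They then draw their records independently. All other stored values are copies. The refinement layers follow at scales $k_*,\dots,1$. The first of them finds the rim of its tile in the record of the move at that tile.

There are at most 17 layers per scale, and the range is an absolute constant. Units with $k>k_*$ have $O(\lambda)$ bits, and $2^k\ge\lambda$ for these. Units with $k\le k_*$ have $O(2^k)$ bits, and $2^k\le2\lambda$ for these. This is Eq.~(\ref{upper}). \hfill$\square$

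\medskip
\emph{Logistic units.} Let $\epsilon>0$, apply the theorem with $\epsilon/2$, and write each unit in binary. A unit has boundedly many parents, so its conditional law is a table $P(w|x)$ with $(N/\epsilon)^{O(1)}$ entries. We realize the table with three logistic layers, in the spirit of \cite{sutskever2008}.

The first layer has a unit for each pair $(x,w)$. In the limit of large weights, this unit is off unless the parents equal $x$. In that case it is on with probability $P(w|x)/\sum_{w'\ge w}P(w'|x)$, where $0/0=1$. The second layer marks the smallest $w$ whose unit is on. The third outputs the digits of that $w$. The last two steps are threshold functions, so the limit reproduces $P$.

Since $p$ is positive on a finite set, sufficiently large finite weights give $\Delta\le\epsilon$. The top logistic layer consists of independent units, which is the marginal of a restricted Boltzmann machine with zero couplings.

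\section{Appendix D: Small block spins violate the trace condition}

We prove Theorem 2. Constants $C,C',C''$ now depend on $J$ and $R$. Fix a layer of scale $k\ge1$ whose units have $m$ bits, and put $\ell=2^k$ and $s=(2\kappa+1)\ell$. We may assume $\ell+2s\le L/2$, by taking $c$ small. Suppose that
\begin{equation}
m<2\ell/(2\kappa+1)^2 .
\label{small}
\end{equation}
Let $A_0,\dots,A_s$ be the rims of concentric squares of sides $\ell,\ell+2,\dots,\ell+2s$. In this appendix, $a$ denotes the spins on $A_0$ and $b$ the spins on $A_s$.

\emph{The network has low rank.} Given the chosen layer, $a$ and $b$ are independent. The law of $a$ depends on at most $(2\kappa+1)^2$ units of that layer. The matrix $q(a,b)$ therefore has rank at most $2^{(2\kappa+1)^2m}<2^{2\ell}$. It has $2^{4\ell-4}\ge2^{2\ell}$ rows. So there is a function $f$ with $\|f\|_\infty=1$ such that
\begin{equation}
\sum_af(a)\,q(a|b)=0\quad\text{for all }b.
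\label{kernel}
\end{equation}

\emph{The Ising model has full rank.} Let $w_0$ be the Boltzmann weight of the innermost square, summed over its interior. For $j\ge1$, let $w_j$ be the weight of the bonds within $A_j$. Let $M_j$ be the weight of the bonds between $A_j$ and $A_{j+1}$. Define $f_0=f$ and
\[
f_{j+1}(\tau)=\sum_\sigma f_j(\sigma)\,w_j(\sigma)\,M_j(\sigma,\tau).
\]
Then $\sum_af(a)p(a|b)=f_s(b)/Z_b$, where $Z_b\le e^{C\ell^2}$ is the partition function inside $A_s$.

Each $x\in A_j$ has one or two neighbors in $A_{j+1}$, and different sites have no such neighbor in common. Restrict $\tau$ so that the neighbors of each $x$ agree with one another and the four corners of $A_{j+1}$ are $+$. The resulting square submatrix of $M_j$ is
\[
\bigotimes_{x\in A_j}\begin{pmatrix}e^{J_x}&e^{-J_x}\\ e^{-J_x}&e^{J_x}\end{pmatrix},\qquad J_x\in\{J,2J\}.
\]
As an operator in the maximum norm, its inverse has norm $\prod_x(2\sinh J_x)^{-1}$. Hence
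\[
\|f_{j+1}\|_\infty\ge(2\sinh J)^{|A_j|}\,(\min w_j)\,\|f_j\|_\infty .
\]
The squares contain $O(\ell^2)$ sites in all, so iterating gives $\|f_s\|_\infty\ge e^{-C\ell^2}$. Comparing with Eq.~(\ref{kernel}), we find a configuration $b$ for which
\[
\sum_a|q(a|b)-p(a|b)|\ge e^{-2C\ell^2}.
\]

Under $p$, each spin takes each value with conditional probability at least $(1+e^{8J})^{-1}$. Since $\Delta\le1$, we have $q(b)\ge e^{-1}p(b)\ge e^{-C\ell}$. Pinsker's inequality now gives
\begin{equation}
\sum_bq(b)\,{\rm KL}\big(q(\cdot|b)\,\|\,p(\cdot|b)\big)\ge e^{-C'\ell^2},
\label{local}
\end{equation}
where ${\rm KL}$ is the relative entropy of the two laws of $a$.

\emph{The local errors add.} The torus contains at least $N/[4(\ell+2s)^2]$ disjoint squares of side $\ell+2s$, and Eq.~(\ref{local}) holds in each. Expand ${\rm KL}(q\|p)$ by the chain rule, revealing first the spins outside the interiors of these squares and then the interiors one by one.

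Under $p$, the conditional law of an interior depends only on its rim $b$. By convexity of relative entropy, the corresponding term can only decrease if we condition $q$ on $b$ alone. By data processing, it decreases again if we retain only the spins $a$. Each square thus contributes at least the left side of Eq.~(\ref{local}). Since $\ln(q/p)\le\epsilon$ everywhere,
\[
\epsilon\ge{\rm KL}(q\|p)\ge\frac{N e^{-C'\ell^2}}{4(\ell+2s)^2}\ge Ne^{-C''\ell^2}.
\]
This is impossible when $C''\ell^2<\ln(N/\epsilon)$. For sufficiently small $c$, Eq.~(\ref{small}) therefore fails throughout the range (\ref{lower}). \hfill$\square$

\end{document}
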